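\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\ctn}{ctn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\q}{{\bf q}}
\newcommand{\y}{{\bf y}}
\newcommand{\M}{{\bf M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Smale's sixth problem in closed spherical universes]{Smale's sixth problem for the $n$-body problem in closed spherical universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study relative equilibria of $n$ point masses on the $3$-sphere under the Newtonian potential of a closed universe, i.e.\ the Green function of Poisson's equation. We prove that, for every $n$ and all positive masses, there are finitely many relative equilibria with a given angular velocity, up to congruence. The same holds if the angular momentum or the moment of inertia is prescribed, and for fixed points. The bounds do not depend on the masses. The analogue of Smale's sixth problem thus has a positive answer in this setting, with no genericity assumption. We also treat all spherical space forms, as well as the cotangent potential on spheres and hyperbolic spaces of any dimension in the presence of an arbitrarily small uniform background. The cotangent potential without background is not covered.
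\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the number of relative equilibria of $n$ point masses, $m_1,\dots,m_n>0$, in a space of constant curvature $\kappa\ne0$. Our main case is the unit $3$-sphere, on which two bodies at distance $d$ interact through the function
\begin{equation}\label{green}
V(d)=\Big(1-\frac d\pi\Big)\cot d.
\end{equation}
Up to an additive constant, this is the only solution of Poisson's equation on the sphere whose source is one unit point mass minus its mean density. The mean must be subtracted because a Laplacian has integral zero on a closed manifold.

Gravitation in curved space goes back to Bolyai and Lobachevsky, whose ideas led Schering and Killing to the cotangent potential. Diacu, P\'erez-Chavela, and Santoprete, \cite{DPS}, developed the corresponding problem for any number of bodies. Diacu, \cite{Dia1}, then studied its polygonal homographic orbits and the fixed points that occur on spheres. For $\kappa>0$, the cotangent potential pairs each body with a repulsive singularity at its antipode. The function \eqref{green} has no such singularity. It is the point-mass potential in Vigneron's Newtonian theory of closed universes, \cite{Vig}, and was computed in that context by Vigneron and Roukema, \cite{VR} (see also \cite{CA}). Both laws belong to the family $(a+bd)\cot d$, in which $b$ measures the density of a uniform background.

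Wintner, \cite{Win}, and Smale, \cite{Sma}, asked whether any given positive masses have only finitely many relative equilibria in the Euclidean plane. Hampton and Moeckel, \cite{HM}, proved this for $n=4$, and Albouy and Kaloshin, \cite{AK}, for $n=5$ outside an exceptional set of masses. Recent preprints treat all positive masses for $n=5$, \cite{CT}, \cite{LL1}, \cite{Tom}, and for $n=6$, \cite{Six}. Liu and Liu, \cite{LL2}, obtained finiteness for every $n$, but only for generic masses. Roberts, \cite{Rob}, found a continuum when one mass is negative. For curved space, the question was raised by Diacu, \cite{Dia2}, and made precise for the cotangent potential by Diacu, Stoica, and Zhu, \cite{DSZ}. They asked whether there are finitely many central configurations with a given moment of inertia, and finitely many fixed points.

We answer both questions, up to congruence, for every $b\ne0$ and in particular for the law \eqref{green}. The number of bodies and the positive masses are arbitrary. Our proof does not apply when $b=0$, so we settle neither the problem for the cotangent potential nor Smale's original problem.

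The Euclidean proofs follow a hypothetical curve of solutions to its complex singularities and exclude the possible degenerations. We use instead the fact that, for $b\ne0$, the equations contain both the distances and their exponentials. The tool for such equations is Ax's differential-algebraic method, \cite{Ax}, and Lemma \ref{ax} below is his. Applied to an arc of relative equilibria, it produces linear relations among the cotangents of the distances. Since the cotangent is monotone and the masses are positive, these relations force the distances to be constant.

Section 2 introduces the equations of motion, and Section 3 defines the orbits we count. In Section 4 we characterize them as critical points of functions of one common form. Section 5 contains the main step, which shows that mutual distances are constant along arcs of critical points. In Section 6 we deduce the finiteness theorems on spheres and hyperbolic spaces. Section 7 extends them to all closed $3$-manifolds of constant positive curvature.

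\section{Equations of motion}

In this section we fix the notation and the law of attraction. We choose the units so that the curvature is $\kappa=\sigma$, with $\sigma=\pm1$. For $k\ge2$, endow $\R^{k+1}$ with the inner product
$$
{\bf u}\odot{\bf v}=u_1v_1+\dots+u_kv_k+\sigma u_{k+1}v_{k+1}.
$$
The bodies move on
$$
\M^k=\{{\bf u}\in\R^{k+1}\ |\ {\bf u}\odot{\bf u}=\sigma\},
$$
where we keep only the upper sheet if $\sigma=-1$. So $\M^k$ is the sphere ${\bf S}^k$ or the hyperbolic space ${\bf H}^k$. We write $\sn,\csn,\ctn$ for $\sin,\cos,\cot$ if $\sigma=1$, and for $\sinh,\cosh,\coth$ if $\sigma=-1$. In a configuration $\q=(\q_1,\dots,\q_n)\in(\M^k)^n$, the distance $d_{ij}$ between two bodies is given by $\csn d_{ij}=\sigma\,\q_i\odot\q_j$.

For real constants $a$ and $b$, the force function is
\begin{equation}\label{force}
U(\q)=\sum_{1\le i<j\le n}m_im_jV(d_{ij}),\qquad V(d)=(a+bd)\ctn d.
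\end{equation}
We have
\begin{equation}\label{Vprime}
V'(d)=b\ctn d-\frac{a+bd}{\sn^2d},\qquad V''+2V'\ctn d=-2\sigma b.
\end{equation}
The second identity says that, in dimension $3$, the Laplacian of $V$ is constant away from its singularities. Up to an additive constant, every radial function with this property has the form \eqref{force}.

Collisions are always excluded. On the sphere we also exclude antipodal pairs, unless $a+b\pi=0$. In that case, which includes \eqref{green}, we have $V=b\theta\cot\theta$ with $\theta=\pi-d$. This is an even analytic function of $\theta$ near $0$, and hence an analytic function of $\cos d$ near $-1$. Antipodal bodies are then allowed, and they exert no force on each other.

The equations of motion are
\begin{equation}\label{motion}
m_i\ddot\q_i=\nabla_{\q_i}U(\q)-\sigma m_i(\dot\q_i\odot\dot\q_i)\q_i,\qquad i=1,\dots,n,
\end{equation}
where the gradient is taken on $\M^k$:
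\begin{equation}\label{grad}
\nabla_{\q_i}U=\sum_{j\ne i}m_im_j\,\frac{a+bd_{ij}-b\sn d_{ij}\csn d_{ij}}{\sn^3d_{ij}}\,\big[\q_j-(\csn d_{ij})\q_i\big].
\end{equation}
Terms that correspond to antipodal pairs are omitted from this sum. For $a=1$, $b=0$, and $k=2$, system \eqref{motion} is the one studied in \cite{Dia1}.

\section{Relative equilibria}

We now define the objects to be counted. Let $\mathfrak g$ be the Lie algebra of the isometry group of $\M^k$. It consists of the matrices $\xi$ that are skew with respect to $\odot$.

\begin{definition}
A solution of equations \eqref{motion} of the form $\q_i(t)=e^{t\xi}\q_i$, $i=1,\dots,n$, with $\xi\in\mathfrak g$, is called a relative equilibrium of angular velocity $\xi$. If $\xi=0$, it is called a fixed point.
\end{definition}

The angular momentum of a solution is the linear form $\mu$ on $\mathfrak g$ given by
$$
\mu(\zeta)=\sum_{i=1}^nm_i\,\dot\q_i\odot\zeta\q_i.
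$$
Following \cite{DSZ}, we define the moment of inertia as $I(\q)=\sum_im_i(x_i^2+y_i^2)$, where $x_i,y_i$ are the first two coordinates of $\q_i$.

\begin{definition}
A configuration $\q$ is called central if $\nabla U(\q)=\lambda\nabla I(\q)$ for some $\lambda\in\R$.
\end{definition}

\begin{definition}
The shape of a configuration is the vector $(d_{ij})_{i<j}$ of its mutual distances.
\end{definition}

Two configurations have the same shape exactly when an isometry of $\M^k$ carries one to the other. A relative equilibrium keeps its shape for all time.

In the Euclidean problem, dilations allow us to fix the angular velocity, the angular momentum, or the moment of inertia, and the three choices lead to the same count. Curved spaces have no dilations. We must still fix one of these quantities, since otherwise even two bodies have a continuum of shapes, but the three resulting problems are different. We will treat all of them.

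\section{Necessary and sufficient conditions}

In this section we put the three problems in a common form. The following criterion is the usual variational description of relative equilibria. Let
$$
I_\xi(\q)=\sum_{i=1}^nm_i\,\xi\q_i\odot\xi\q_i.
$$

\begin{criterion}\label{crit}
Consider the masses $m_1,\dots,m_n>0$ on $\M^k$.

{\rm(i)} The configuration $\q$ generates a relative equilibrium of angular velocity $\xi$ if and only if it is a critical point of $U+\frac12I_\xi$.

{\rm(ii)} The pair $(\q,\xi)$ generates a relative equilibrium of angular momentum $\mu$ if and only if it is a critical point of $U(\q)+\frac12I_\xi(\q)-\mu(\xi)$.

{\rm(iii)} The configuration $\q$ is central and satisfies $I(\q)=c$ if and only if, for some $\lambda$, the pair $(\q,\lambda)$ is a critical point of $U(\q)-\lambda(I(\q)-c)$.
\end{criterion}

\begin{proof}
Equations \eqref{motion} are invariant under isometries, so $e^{t\xi}\q$ is a solution if and only if it satisfies them at $t=0$. As $\xi\q_i\odot\xi\q_i=-\q_i\odot\xi^2\q_i$, this condition reads
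\begin{equation}\label{re}
m_i\big[\xi^2\q_i-\sigma(\q_i\odot\xi^2\q_i)\q_i\big]=\nabla_{\q_i}U(\q),\qquad i=1,\dots,n.
\end{equation}
The bracket is the component of $\xi^2\q_i$ tangent to $\M^k$, so the left hand side equals $-\frac12\nabla_{\q_i}I_\xi$. This proves (i). The derivative of the function in (ii) with respect to $\xi$, in the direction $\zeta$, is $\sum_im_i\,\xi\q_i\odot\zeta\q_i-\mu(\zeta)$. Together with (i), this gives (ii). Statement (iii) follows from the definition.
\end{proof}

Each of these functions is the sum of $U$ and a polynomial. For later use, we allow slightly more general distances.

\begin{definition}\label{adm}
A function of $(\q,\y)\in(\M^k)^n\times\R^p$, $p\ge0$, is called admissible if it has the form
\begin{equation}\label{W}
W(\q,\y)=\sum_{e=1}^sw_eV(d_e(\q))+P(\q,\y),\qquad \csn d_e(\q)=C_e(\q),
\end{equation}
where $b\ne0$, the weights $w_1,\dots,w_s$ are positive, and $P,C_1,\dots,C_s$ are real polynomials. On $(\M^k)^n$, each $C_e$ must take values in $[-1,1]$ if $\sigma=1$ and in $[1,\infty)$ if $\sigma=-1$. We take $d_e$ in $[0,\pi]$ or in $[0,\infty)$, respectively.
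\end{definition}

The domain of $W$ excludes the points at which some $C_e=1$ and, unless $a+b\pi=0$, those at which some $C_e=-1$. On this domain $W$ is analytic. For $b\ne0$, the three functions of Criterion \ref{crit} are admissible: the index $e$ runs over the pairs $i<j$, with $w_e=m_im_j$ and $C_e=\sigma\,\q_i\odot\q_j$.

\section{Arcs of critical points}

We show in this section that the distances cannot vary along an analytic arc of critical points. Such an arc lies in a level set of $W$. Differentiating this fact along the arc gives no information, so we will apply to it all the derivations of a field of functions.

Let $J$ be an open interval with coordinate $\tau$, and let $\mathcal M$ be the field of quotients of the complex-valued real-analytic functions on $J$. By a \emph{derivation} we mean any $\C$-linear map $\partial\colon\mathcal M\to\mathcal M$ such that $\partial(fg)=f\partial g+g\partial f$. No continuity is required. Derivations vanish on constants and obey the chain rule for rational functions, but they need not obey it for the exponential. One of them is $D=d/d\tau$, whose kernel is $\C$.

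The next lemma is contained in Ax's proof of the functional Schanuel conjecture, \cite{Ax} (see also \cite{Ros}). We include the argument for completeness.

\begin{lemma}\label{ax}
Let $u_1,\dots,u_s$ be analytic functions on $J$, let $f_e=\exp u_e$, and define
$$
\eta_e(\partial)=\partial u_e-\frac{\partial f_e}{f_e}.
$$
Assume that $g_1,\dots,g_s\in\mathcal M$ satisfy $\sum_eg_e\eta_e(\partial)=0$ for every derivation $\partial$. Then, for any fixed $\tau_1,\tau_2\in J$, the identity
$$
\sum_{e=1}^s\big[u_e(\tau_1)-u_e(\tau_2)\big]\,g_e=0
$$
holds in $\mathcal M$.
\end{lemma}

\begin{proof}
Relabel the functions so that $u_1,\dots,u_r$ is a maximal subfamily that is linearly independent over $\mathbb Q$ modulo constants. Then
\begin{equation}\label{basis}
u_e=\sum_{j=1}^r\rho_{ej}u_j+{\rm constant},\qquad\rho_{ej}\in\mathbb Q.
\end{equation}
If $N$ is a common denominator of the $\rho_{ej}$, then $f_e^N$ is a constant multiple of $\prod_jf_j^{N\rho_{ej}}$. Therefore $\eta_e=\sum_j\rho_{ej}\eta_j$.

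It is enough to show that $\eta_1,\dots,\eta_r$ are linearly independent over $\mathcal M$. Indeed, the hypothesis then gives $\sum_eg_e\rho_{ej}=0$ for every $j$, and the conclusion follows from \eqref{basis}.

Suppose they are dependent. Choose a nontrivial relation $\sum_jh_j\eta_j=0$ with as few nonzero coefficients as possible, and normalize one of them to $1$. For any derivation $\partial$, the commutator $[D,\partial]=D\partial-\partial D$ is a derivation as well. From $Du_j=Df_j/f_j$ we get
$$
\partial Du_j=\frac{\partial Df_j}{f_j}-\frac{(Df_j)(\partial f_j)}{f_j^2},
$$
and consequently
$$
\eta_j([D,\partial])=D\partial u_j-\frac{D\partial f_j}{f_j}+\frac{(Df_j)(\partial f_j)}{f_j^2}=D\big(\eta_j(\partial)\big).
$$
Apply $D$ to $\sum_jh_j\eta_j(\partial)=0$ and subtract $\sum_jh_j\eta_j([D,\partial])=0$. We obtain the relation $\sum_j(Dh_j)\eta_j=0$, which has fewer nonzero coefficients and must therefore be trivial. So all the $h_j$ are complex numbers.

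Let $\beta_1,\dots,\beta_l$ be a basis of the free abelian group generated by these numbers, and write $h_j=\sum_\nu n_{j\nu}\beta_\nu$ with integers $n_{j\nu}$. With $F_\nu=\prod_jf_j^{n_{j\nu}}$ and $v=\sum_jh_ju_j$, our relation becomes
\begin{equation}\label{log}
\sum_{\nu=1}^l\beta_\nu\frac{\partial F_\nu}{F_\nu}=\partial v\qquad\text{for every derivation }\partial.
\end{equation}
The integers $n_{j1}$ are not all zero. By the choice of $u_1,\dots,u_r$, the function $F_1$ is not constant, so it is transcendental over $\C$.

Complete $z=F_1$ to a transcendence basis $z,z_2,\dots,z_m$ of the field $K=\C(F_1,\dots,F_l,v)$ over $\C$, and put $K_0=\C(z_2,\dots,z_m)$. In characteristic zero, a derivation extends to any larger field, and the extension to an algebraic extension is unique. So $d/dz$ extends from $K_0(z)$ to $K$, and further to a derivation $\partial$ of $\mathcal M$.

By Puiseux's theorem, $K$ embeds over $K_0(z)$ in the field of Puiseux series in $z$ with coefficients in an algebraic closure of $K_0$. By uniqueness, $\partial$ acts on $K$ by termwise differentiation. The coefficient of $z^{-1}$ in $\partial v$ is zero, and in $\partial F_\nu/F_\nu$ it is the rational number $\ord_zF_\nu$. Thus \eqref{log} implies that
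$$
\sum_{\nu=1}^l\beta_\nu\ord_zF_\nu=0.
$$
Since $\ord_zF_1=1$, this contradicts the independence of $\beta_1,\dots,\beta_l$ over $\mathbb Q$.
\end{proof}

This lemma leads to the following rigidity property.

\begin{theorem}\label{rigid}
Let $W$ be an admissible function, and let $(\q(\tau),\y(\tau))$, $\tau\in J$, be a real-analytic arc of critical points of $W$. Then all the distances $d_e(\q(\tau))$ are constant.
\end{theorem}

\begin{proof}
The functions $C_e(\q(\tau))$ are analytic, so it suffices to prove that they are constant on some subinterval. We may therefore assume that each of them is either identically $-1$ or never $-1$.

In the first case, $C_e$ attains its minimum on $(\M^k)^n$ at every point of the arc, so its differential vanishes there. As $V(d_e)$ is an analytic function of $C_e$, the differential of this term vanishes too. We remove all such terms from $W$, and the arc still consists of critical points. Each remaining $d_e$ is an analytic function of $\tau$, with values in $(0,\pi)$ if $\sigma=1$ and in $(0,\infty)$ if $\sigma=-1$.

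From now on we regard $d_e$, $W$, and the coordinates of $\q$ and $\y$ as elements of $\mathcal M$. Since the arc consists of critical points, $W$ is constant along it. Hence
\begin{equation}\label{zero}
\partial W=0\qquad\text{for every derivation }\partial.
\end{equation}

We will compute $\partial W$ in another way. Let $\varepsilon=\sqrt{-1}$ if $\sigma=1$ and $\varepsilon=1$ if $\sigma=-1$, so that $\varepsilon^2=-\sigma$. Put
$$
u_e=\varepsilon d_e,\qquad f_e=\exp u_e,\qquad\delta_e=\frac{\partial f_e}{\varepsilon f_e}.
$$
In the notation of Lemma \ref{ax}, we then have $\partial d_e=\delta_e+\varepsilon^{-1}\eta_e(\partial)$. The functions
$$
\csn d_e=\frac{f_e+f_e^{-1}}2,\qquad\sn d_e=\frac{f_e-f_e^{-1}}{2\varepsilon}
$$
are rational in $f_e$, so
\begin{equation}\label{chain}
\partial\csn d_e=-\sigma\delta_e\sn d_e,\qquad\partial\ctn d_e=-\frac{\delta_e}{\sn^2d_e}.
\end{equation}
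Using \eqref{Vprime}, we obtain
\begin{equation}\label{dV}
\partial\big(V(d_e)\big)=b(\partial d_e)\ctn d_e-\frac{a+bd_e}{\sn^2d_e}\,\delta_e
=V'(d_e)\delta_e+\frac b\varepsilon\,\eta_e(\partial)\ctn d_e.
\end{equation}

Let $X=(\partial\q,\partial\y)$, where $\partial$ acts on each coordinate. Applying $\partial$ to the constraints $\q_i\odot\q_i=\sigma$, we get $\q_i\odot\partial\q_i=0$. So, apart from the isolated values of $\tau$ at which it has poles, $X(\tau)$ is a complex tangent vector to $(\M^k)^n\times\R^p$ at the point $(\q(\tau),\y(\tau))$.

Denote by $X[G]$ the ordinary derivative of a function $G(\q,\y)$ in the direction $X$. As $P$ and $C_e$ are polynomials, $\partial P=X[P]$ and $\partial C_e=X[C_e]$. The ordinary chain rule gives $X[C_e]=-\sigma X[d_e]\sn d_e$, and comparison with \eqref{chain} shows that $\delta_e=X[d_e]$. Summing \eqref{dV} with the weights $w_e$, we find that
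$$
\partial W=X[W]+\frac b\varepsilon\sum_ew_e\,\eta_e(\partial)\ctn d_e.
$$
But $X[W]=0$, because every point of the arc is critical. Since $b\ne0$, equation \eqref{zero} yields
$$
\sum_e(w_e\ctn d_e)\,\eta_e(\partial)=0\qquad\text{for every derivation }\partial.
$$

Fix $\tau_1,\tau_2\in J$. By Lemma \ref{ax},
$$
\sum_ew_e\big[d_e(\tau_1)-d_e(\tau_2)\big]\ctn d_e(\tau)=0\qquad\text{for all }\tau\in J.
$$
We take $\tau=\tau_1$, then $\tau=\tau_2$, and subtract:
$$
\sum_ew_e\big[d_e(\tau_1)-d_e(\tau_2)\big]\big[\ctn d_e(\tau_1)-\ctn d_e(\tau_2)\big]=0.
$$
The weights are positive, and $\ctn$ is strictly decreasing on the interval that contains the distances. So no term of this sum is positive, and a term vanishes only if $d_e(\tau_1)=d_e(\tau_2)$. All the distances are therefore constant.
\end{proof}

\noindent{\it Remark}. The positivity of the masses enters only in the last step. For $b=0$, the computation reduces to $\partial W=X[W]$ and imposes no condition. This is why the method says nothing about the cotangent potential.

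\section{Finiteness for all masses}

We now pass from arcs to the whole critical set. This set need not be compact, so we must also rule out infinite sequences of isolated critical points, such as sequences that approach a singularity.

We use the following theorem of van den Dries and Miller, \cite{DM}. Call a set \emph{definable} if it can be described by a first-order formula built from real polynomials, inequalities, the real exponential function, and restrictions of analytic functions to compact boxes. Every definable set $Z\subset\R^l\times\R^m$ is a finite union of analytic cells. An analytic cell is a connected real-analytic submanifold, and its fibre over any point of $\R^l$ is either empty or an analytic cell. In particular, there is a number $N$ such that every fibre of $Z$ is a union of at most $N$ connected real-analytic submanifolds of $\R^m$.

\begin{theorem}\label{uniform}
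On the critical set of an admissible function, the vector $(d_1,\dots,d_s)$ takes finitely many values. Their number has a bound that depends only on $n,k,p,s$, and the degrees of the polynomials $P,C_1,\dots,C_s$.
\end{theorem}

\begin{proof}
Fix $\sigma$ and the integers listed in the statement. Regard $a$, $b$, the weights, and the coefficients of the polynomials as parameters. The conditions that Definition \ref{adm} imposes on them are first-order conditions.

The functions $\cos$ and $\sin$ on $[0,\pi]$, and $\cosh$ and $\sinh$ on $\R$, have definable graphs. So $W$ has a definable graph as a function of the parameters and of $(\q,\y)$. The vanishing of its differential in $(\q,\y)$ is again a first-order condition. Hence the set $Z$ of all pairs formed by a value of the parameters and a critical point of the corresponding function is definable.

It follows that each critical set is a union of at most $N$ connected real-analytic manifolds, with $N$ independent of the parameters. Any two nearby points of such a manifold are joined in it by an analytic arc. By Theorem \ref{rigid}, the vector $(d_1,\dots,d_s)$ is locally constant, and hence constant, on each of these manifolds.
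\end{proof}

Our main result is a direct consequence.

\begin{theorem}\label{main}
For every $n\ge2$ and $k\ge2$ there is a number $N(n,k)$ with the following property. Consider system \eqref{motion} on ${\bf S}^k$ or ${\bf H}^k$, with any $a\in\R$, any $b\ne0$, and any masses $m_1,\dots,m_n>0$. Then each of the following sets contains at most $N(n,k)$ shapes:

{\rm(i)} the relative equilibria with a given angular velocity and, in particular, the fixed points;

{\rm(ii)} the relative equilibria with a given angular momentum;

{\rm(iii)} the central configurations with a given moment of inertia.

\noindent This applies, in particular, to the Newtonian potential \eqref{green} on ${\bf S}^3$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{uniform} to the three functions of Criterion \ref{crit}. In each case $s=n(n-1)/2$, the $C_e$ are quadratic, $P$ has degree at most $4$, and $p$ equals $0$, $\dim\mathfrak g$, or $1$.
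\end{proof}

In Smale's problem, configurations are identified only through the symmetries of the rotating frame. We can prove finiteness in this finer sense too, by showing that a shape has finitely many possible positions relative to the rotation axes. Notice that equations \eqref{re} depend on $\xi$ only through $\xi^2$.

\begin{theorem}\label{classes}
Under the hypotheses of Theorem \ref{main}, fix $\xi\in\mathfrak g$. The configurations that generate relative equilibria of angular velocity $\xi$ form finitely many orbits of the group of isometries that commute with $\xi^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it suffices to fix one solution $\q$ of \eqref{re} and to consider the solutions of the form $A\q$, where $A$ is an isometry. For each of them, the self-adjoint operator $Q=A^{-1}\xi^2A$ satisfies
\begin{equation}\label{Q}
m_i\big[Q\q_i-\sigma(\q_i\odot Q\q_i)\q_i\big]=\nabla_{\q_i}U(\q),\qquad i=1,\dots,n.
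\end{equation}
Let $E$ be the linear span of $\q_1,\dots,\q_n$. For both signs of $\sigma$, we have $\R^{k+1}=E\oplus E^\perp$, and $\odot$ is positive definite on $E^\perp$. By \eqref{grad} and \eqref{Q}, the operator $Q$ preserves $E$, and therefore also $E^\perp$.

We claim that $Q|_E$ has only finitely many possible values. Let $Q_0=\xi^2|_E$, and choose a basis of $E$ among the $\q_i$. Subtracting \eqref{re} from \eqref{Q}, we see that every $\q_i$ is an eigenvector of $S=Q|_E-Q_0$. So $S$ is diagonal in this basis. The characteristic polynomial of $Q_0+S$ divides that of $\xi^2$, which leaves finitely many choices for it.

For each choice, the complex diagonal matrices $S$ that produce it form an affine algebraic set. This set is bounded, since otherwise a limit of matrices $(Q_0+S)/\|S\|$ would be diagonal, nonzero, and nilpotent. A bounded complex affine algebraic set is finite, which proves the claim. (This is the known finiteness in the additive inverse eigenvalue problem, see \cite{Fri}.)

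Suppose now that the isometries $A$ and $A'$ give operators $Q$ and $Q'$ that agree on $E$. Their restrictions to the Euclidean space $E^\perp$ are self-adjoint and have the same characteristic polynomial. So $Q'=B^{-1}QB$ for an isometry $B$ that fixes $E$ pointwise. Then $A'B^{-1}A^{-1}$ commutes with $\xi^2$ and carries $A\q$ to $A'\q$.
\end{proof}

\noindent{\it Remark}. There is no such refinement of Theorem \ref{main}(iii). Place two equal masses $m$ on a great circle through the poles of ${\bf S}^2$, at the angles $\varphi$ and $\varphi+\pi/2$ from a pole. Then $I=m$, and the configuration is central whenever $\sin2\varphi\ne0$. These are the right-angled configurations of \cite{BGMM}. They have one shape but infinitely many positions relative to the axis.

\medskip

\noindent{\it Remark}. The uniformity of the bound has a consequence for the Euclidean problem. On the sphere of curvature $\kappa$, the potential \eqref{green} becomes $\kappa^{1/2}V(\kappa^{1/2}d)$, which tends to $1/d$ as $\kappa\to0$. Fix positive masses and an angular velocity. Say that a planar Newtonian relative equilibrium \emph{persists} if, for all small $\kappa>0$, there is a relative equilibrium on the $2$-sphere of curvature $\kappa$, with the same masses and angular velocity, whose shape tends to the planar one. At most $N(n,2)$ planar shapes persist, since otherwise Theorem \ref{main} would fail, after a change of units, for some small $\kappa$. So if Smale's problem has a counterexample, all but finitely many of its configurations disappear in this passage to a closed universe.

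\section{Spherical space forms}

In this last section we consider an arbitrary closed $3$-manifold of curvature $1$. It has the form ${\bf S}^3/\Gamma$, where $\Gamma\subset SO(4)$ is a finite group acting freely. Examples are the projective space, the lens spaces, and Poincar\'e's dodecahedral space.

The potential of a point mass in ${\bf S}^3/\Gamma$ is the sum of \eqref{green} over its images in ${\bf S}^3$, \cite{VR}. If $\q_i\in{\bf S}^3$ is a lift of the position of $m_i$, the motion is described by \eqref{motion} with the force function
$$
U_\Gamma=\sum_{i<j}\sum_{\gamma\in\Gamma}m_im_jV\big(d(\q_i,\gamma\q_j)\big)+\frac12\sum_{i=1}^n\sum_{\gamma\ne1}m_i^2V\big(d(\q_i,\gamma\q_i)\big).
$$
The second sum accounts for the attraction of a body by its own images. The angular velocities now belong to the Lie algebra $\mathfrak g_\Gamma$ of skew matrices that commute with $\Gamma$, and the angular momentum is a linear form on $\mathfrak g_\Gamma$.

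\begin{theorem}\label{forms}
Consider any masses $m_1,\dots,m_n>0$ in ${\bf S}^3/\Gamma$. Up to isometries of ${\bf S}^3/\Gamma$, finitely many configurations generate a relative equilibrium with a given angular velocity, or with a given angular momentum. Their number has a bound that depends only on $n$ and the order of $\Gamma$. For every angular velocity, including $0$, there is at least one.
\end{theorem}

\begin{proof}
The proof of Criterion \ref{crit}(i) and (ii) applies with $U_\Gamma$ and $\mathfrak g_\Gamma$ in place of $U$ and $\mathfrak g$. The resulting functions are admissible, with the polynomials $C_e=\q_i\odot\gamma\q_j$ and the weights $m_im_j$ or $m_i^2/2$. By Theorem \ref{uniform}, the collection of all products $\q_i\odot\gamma\q_j$ takes a bounded number of values on the critical set.

Let $\q$ and $\q'$ give the same values. Then the families $(\gamma\q_i)$ and $(\gamma\q_i')$ have the same Gram matrix. So $\gamma\q_i\mapsto\gamma\q_i'$ defines a $\Gamma$-equivariant linear isometry between their spans, $E$ and $E'$. The orthogonal complements of $E$ and $E'$ in $\R^4$ have the same character, so they are isomorphic representations of $\Gamma$. By polar decomposition, the isomorphism can be chosen isometric. We obtain an element of $O(4)$ that commutes with $\Gamma$ and carries $\q$ to $\q'$. It descends to an isometry of ${\bf S}^3/\Gamma$.

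Finally, the function \eqref{green} is continuous on $(0,\pi]$ and tends to $+\infty$ at $0$. Therefore $U_\Gamma+\frac12I_\xi$ attains its minimum at a configuration without collisions, and this configuration generates a relative equilibrium.
\end{proof}

\noindent{\it Remark}. The last statement contrasts with the cotangent potential, for which some triples of masses have no fixed point (compare \cite{Dia1}). Fixed points also have a meaning when the radius of the universe varies in time. The bodies can keep constant comoving positions exactly when the forces on them vanish, and all physical distances then change in the same ratio, \cite{BDZ}, \cite{VR}. Theorem \ref{forms} shows that any positive masses admit at least one, and only finitely many, such homothetic motions, up to isometry.

\end{document}
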